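\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\hR}{\hat R}

\title{Universal Solutions of Quantum Dynamical Yang--Baxter\\
Equations from Two Commuting Projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arnaudon, Buffenoir, Ragoucy and Roche
on the universal solution of the Gervais--Neveu--Felder equation for simple Lie
algebras and superalgebras. On a tensor product of weight vectors their twist
acts as a spectral projector of a triangular matrix, and the shifted cocycle
equation says that two such projectors commute.
\end{abstract}

\section{Introduction}

Let $\fG$ be a finite dimensional complex simple Lie algebra with Cartan
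subalgebra $\fH$. The Gervais--Neveu--Felder equation (GNF) \cite{GN,Fe}, for a
function $R(\mu)$ of $\mu\in\fH^*$ with values in a completion of
$\fU_q(\fG)^{\otimes2}$, is
\begin{equation}\label{GNF}
R_{12}(\mu)\,R_{13}(\mu-2h^{(2)})\,R_{23}(\mu)
=R_{23}(\mu-2h^{(1)})\,R_{13}(\mu)\,R_{12}(\mu-2h^{(3)}),
\end{equation}
where $h^{(i)}$ stands for the weight in the $i$-th tensor factor. Solutions
arise \cite{Ba,BBB} by twisting the constant universal $R$-matrix with an
invertible $F(\mu)$ of weight zero that obeys the shifted cocycle equation
\begin{equation}\label{cocycle}
(\Delta\otimes\id)(F(\mu))\;F_{12}(\mu-2h^{(3)})
=(\id\otimes\Delta)(F(\mu))\;F_{23}(\mu).
\end{equation}

Following earlier work in \cite{Ba,Fr,BR}, Arnaudon, Buffenoir, Ragoucy and
Roche \cite{ABRR} found such a twist for every $\fG$, and for the contragredient
simple Lie superalgebras other than $A(n,n)$. Their theorem states that the
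linear equation (\ref{linear}) below has a unique normalised triangular solution
$F$, with rational coefficients, and that in all finite dimensional
representations:
\begin{itemize}
\item $F$ is an explicit infinite product when $\mu$ is sufficiently dominant;
\item $F$ satisfies (\ref{cocycle});
\item $R(\mu)=F_{21}^{-1}R_{12}F_{12}$ satisfies GNF and the relation
(\ref{RBR}) below.
\end{itemize}
We reprove all of this, assuming only the existence of the constant $R$-matrix.
Three small corrections to the printed statement are explained at the end of
Section~3.

The difficult point is (\ref{cocycle}), for which several proofs are available.
In \cite{ABRR} truncated products are rearranged and the error terms are
estimated root by root. Jimbo, Konno, Odake and Shiraishi \cite{JKOS},
independently, rearrange formal infinite products by an induction based on the
Yang--Baxter equation. For the fusion operator of Etingof and Varchenko
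\cite{EV} the cocycle equation is an associativity statement, but one must first
construct intertwiners of Verma modules and then derive the linear equation from
the quantum Casimir element \cite[Appendix B]{ES}. The shortest direct proof we
know, and the closest to ours, is that of Etingof, Schedler and Schiffmann
\cite[Section 4]{ESS}, which is also followed in \cite{OS}. They introduce two
commuting linear equations on three tensor factors and prove that the system has
at most one normalised solution. Each side of (\ref{cocycle}) visibly solves one
equation, and a further uniqueness argument for each side shows that it solves
the other.

We keep from \cite{ABRR,ESS} one commutation relation
(Proposition~\ref{commute}). The rest is replaced by the following observation.
The linear equation says that $F$ diagonalises a triangular operator $A$.
Therefore, on a tensor product of weight vectors, \emph{$F$ is a polynomial in
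$A$}. For a product $y$ of three weight vectors this gives a polynomial $P$ in
$(\Delta\otimes\id)(A)$ and a polynomial $Q$ in $(\id\otimes\Delta)(A)$, and the
two sides of (\ref{cocycle}) applied to $y$ turn out to be
\[
PQ\,y\qquad\text{and}\qquad QP\,y .
\]
No limit, Verma module or uniqueness argument on three factors is needed. The
infinite product plays no role in this proof, and its convergence follows
separately from the same diagonalisation.

Obtaining eigenvectors of a triangular matrix by Lagrange interpolation is of
course classical, and is familiar for Macdonald polynomials. In a similar spirit,
Hernandez \cite{He} defines algebraic stable maps by correcting pure tensors to
generalised eigenvectors of a triangular action. Khoroshkin \cite{Kh} relates
the twist to a different projector, the extremal one. What we have not found in
the literature is the reading of (\ref{cocycle}) as $PQ=QP$.

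\section{Notations}

We take $0<q<1$ and write $q^s=e^{s\log q}$ for $s\in\mathbb C$. The invariant
form $(\cdot|\cdot)$ identifies $\lambda\in\fH^*$ with $t_\lambda\in\fH$. Let
$\alpha_1,\dots,\alpha_r$ be the simple roots. We write $\lambda\le\nu$ if
$\nu-\lambda\in\sum_i\mathbb Z_{\ge0}\alpha_i$, and $\lambda<\nu$ if moreover
$\lambda\ne\nu$.

The algebra $\fU_q(\fG)$ has generators $h\in\fH$, $e_i$, $f_i$, of weights $0$,
$\alpha_i$, $-\alpha_i$, with
\[
\Delta(h)=h\otimes1+1\otimes h,\quad
\Delta(e_i)=e_i\otimes q^{t_{\alpha_i}}+1\otimes e_i,\quad
\Delta(f_i)=f_i\otimes1+q^{-t_{\alpha_i}}\otimes f_i .
\]
Let $\fU^+$ and $\fU^-$ be the subalgebras generated by the $e_i$ and by the
$f_i$, with weight spaces $\fU^\pm_{\pm\gamma}$, $\gamma\ge0$. Multiplying out
the formulas above gives, for $a\in\fU^+$ and $a'\in\fU^-$,
\begin{equation}\label{leading}
\begin{aligned}
\Delta(a)&=1\otimes a+(\text{terms whose first factor has weight}>0),\\
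\Delta(a')&=a'\otimes1+(\text{terms whose second factor has weight}<0).
\end{aligned}
\end{equation}

A \emph{module} is a finite dimensional $\fU_q(\fG)$-module $W$ which is the sum
of its weight spaces $W[\lambda]$, so that functions of the weight act on it. We
put $W[<\nu]=\bigoplus_{\lambda<\nu}W[\lambda]$. As in \cite{ABRR}, once $F$ has
been constructed as a series, identities and limits are understood in arbitrary
tensor products of modules. We abbreviate
\[
X_{12,3}=(\Delta\otimes\id)(X),\qquad X_{1,23}=(\id\otimes\Delta)(X).
\]
These are the actions of $X$ on $(V_1\otimes V_2)\otimes V_3$ and on
$V_1\otimes(V_2\otimes V_3)$. Permuted indices indicate permuted factors.

Let $K=q^{(h^{(1)}|h^{(2)})}$. The one result we quote \cite{Dr,KT} is the
existence of a universal $R$-matrix
\begin{equation}\label{Rform}
R=K\hR,\qquad \hR=1+\sum_{\gamma>0}\hR_\gamma,\qquad
\hR_\gamma\in\fU^+_\gamma\otimes\fU^-_{-\gamma},
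\end{equation}
such that
\begin{equation}\label{qt}
R\,\Delta(u)=\Delta^{\rm op}(u)\,R\quad(u\in\fU_q(\fG)),\qquad
R_{12,3}=R_{13}R_{23},\qquad R_{1,23}=R_{13}R_{12}.
\end{equation}
The first two relations imply $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.

Finally, let $B=B(\mu)$ act on vectors of weight $\lambda$ by
$b(\lambda)=q^{(\lambda|\lambda-\mu)}$. Then
\begin{equation}\label{B}
\Delta(B)=B_1B_2K^2,\qquad
\frac{b(\lambda-\gamma)}{b(\lambda)}=c_\gamma(\mu-2\lambda),
\quad\text{where}\quad c_\gamma(\xi)=q^{(\gamma|\xi+\gamma)}.
\end{equation}
For $\gamma>0$ the function $c_\gamma$ is not constant. Once the modules are
fixed, only finitely many numbers $c_\gamma(\mu-2\lambda)$ with $\gamma>0$ enter
our formulas, and we call $\mu$ \emph{generic} if none of them equals $1$. When
all ${\rm Re}\,(\mu|\alpha_i)$ are large enough, these numbers have modulus less
than $1$, and we then call $\mu$ \emph{sufficiently dominant}. It is enough to
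prove an identity between meromorphic functions of $\mu$ for generic $\mu$.

\section{Universal solution in the case of Lie algebras}

The linear equation of \cite{ABRR}, first found for $sl(2)$ in \cite{BR}, is
\begin{equation}\label{linear}
F\,B_2=A\,F,\qquad\text{where}\quad A=\hR^{-1}B_2=R^{-1}KB_2 .
\end{equation}
We solve it in formal series of terms $(a\otimes a')\psi$, with $a\in\fU^+$ and
$a'\in\fU^-$ homogeneous, $\psi$ meromorphic in $(\mu,h^{(1)},h^{(2)})$, and
finitely many terms for each pair of weights. For such a series $X$, let
$X_\gamma$ collect the terms in which $a'$ has weight $-\gamma$. The first step
is the same recursion as in \cite{ABRR}.

\begin{proposition}\label{exist}
Equation (\ref{linear}) has a unique solution with $F_0=1\otimes1$. Each
$F_\gamma$ is a finite sum of terms
\begin{equation}\label{terms}
(a\otimes a')\,\phi(\mu-2h^{(2)}),\qquad
a\in\fU^+_\gamma,\quad a'\in\fU^-_{-\gamma},
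\end{equation}
where $\phi$ is a product of functions $(c_\delta-1)^{-1}$ with
$0<\delta\le\gamma$. In particular $F$ has weight zero, and its matrix elements
are rational in the $q^{(\mu|\alpha_i)}$.
\end{proposition}

\begin{proof}
Write (\ref{linear}) as $B_2FB_2^{-1}=\hR F$. By (\ref{B}), this means that for
all $\gamma>0$
\[
F_\gamma\,\bigl(c_\gamma(\mu-2h^{(2)})-1\bigr)
=\sum_{0<\delta\le\gamma}\hR_\delta\,F_{\gamma-\delta}.
\]
All the assertions follow by induction on the height of $\gamma$.
\end{proof}

Let $V,W$ be modules and let $\mu$ be generic. On $V\otimes W$ the operator
$F-1$ strictly lowers the weight in $W$. Hence $F$ is invertible, and
\begin{equation}\label{diag}
A=FB_2F^{-1},\qquad
(F^{-1}-1)\,(V\otimes W[\lambda])\subset V\otimes W[<\lambda].
\end{equation}
This yields two product formulas for $F$, one infinite and one finite.

\begin{proposition}\label{infinite}
For sufficiently dominant $\mu$ we have, on $V\otimes W$, the convergent product
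\[
F=\prod_{k=0}^{+\infty}B_2^k\,\hR^{-1}B_2^{-k},
\]
with $k$ increasing from left to right.
\end{proposition}

\begin{proof}
The product of the first $N$ factors is
$A^NB_2^{-N}=F\cdot B_2^NF^{-1}B_2^{-N}$. Conjugation by $B_2^N$ multiplies the
block of $F^{-1}$ from $V\otimes W[\lambda]$ to $V\otimes W[\lambda-\gamma]$ by
$c_\gamma(\mu-2\lambda)^N$, which tends to $0$ for $\gamma>0$. Thus
$B_2^NF^{-1}B_2^{-N}\to1$.
\end{proof}

\begin{proposition}\label{finite}
For a weight $\nu$ of $W$, put
\[
\Pi_\nu=\prod_{\lambda<\nu}\frac{A-b(\lambda)}{b(\nu)-b(\lambda)},
\]
where $\lambda$ runs over the weights of $W$ below $\nu$. Then $\Pi_\nu$ agrees
with $F$ on $V\otimes W[\nu]$ and vanishes on $V\otimes W[<\nu]$.
\end{proposition}

\begin{proof}
The denominators are nonzero because $\mu$ is generic. Write $\Pi_\nu=p(A)$. The
operator $p(B_2)$ is $1$ on $V\otimes W[\nu]$ and $0$ on $V\otimes W[<\nu]$. For
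$y$ in either subspace, (\ref{diag}) gives
$p(A)\,y=F\,p(B_2)\,F^{-1}y=F\,p(B_2)\,y$.
\end{proof}

On the sum of these two subspaces, $\Pi_\nu$ is the spectral projector of $A$
for the eigenvalue $b(\nu)$. We now pass to three factors. The next relation
appears, in other notation, in \cite[proof of Proposition 3]{ABRR} and in
\cite[Lemma 4.2]{ESS}.

\begin{proposition}\label{commute}
The operators $A_{12,3}$ and $A_{1,23}$ commute.
\end{proposition}

\begin{proof}
Put $T_j=R_{1j}^{-1}K_{1j}K_{23}B_j$ for $j=2,3$. By (\ref{qt}) and (\ref{B}),
\[
A_{12,3}=R_{23}^{-1}T_3,\qquad
A_{1,23}=R_{12}^{-1}R_{13}^{-1}\,(K_{12}K_{23}B_2)(K_{13}K_{23}B_3)=T_2T_3 .
\]
The last step holds because $K_{12}K_{23}B_2$ is a function of $h^{(2)}$ and
$h^{(1)}+h^{(3)}$, and so commutes with $R_{13}$. Exchanging $2$ and $3$ gives
$A_{1,32}=T_3T_2$. Since $R_{23}A_{1,23}=A_{1,32}R_{23}$,
\[
A_{1,23}A_{12,3}=R_{23}^{-1}A_{1,32}\,T_3=R_{23}^{-1}T_3T_2T_3
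=A_{12,3}A_{1,23}.\qedhere
\]
\end{proof}

\begin{proposition}\label{main}
The shifted cocycle equation (\ref{cocycle}) holds on $V_1\otimes V_2\otimes V_3$
for all modules $V_1,V_2,V_3$.
\end{proposition}

\begin{proof}
Let $y=v_1\otimes v_2\otimes v_3$ with $v_i\in V_i[\lambda_i]$. Let $P$ be the
operator $\Pi_{\lambda_3}$ for the pair $(V_1\otimes V_2,\,V_3)$, and let $Q$ be
the operator $\Pi_{\lambda_2+\lambda_3}$ for the pair $(V_1,\,V_2\otimes V_3)$.
They are polynomials with scalar coefficients in $A_{12,3}$ and $A_{1,23}$
respectively, so $PQ=QP$.

By Proposition~\ref{finite}, and by (\ref{leading}) applied to the terms
(\ref{terms}),
\begin{align*}
Qy=F_{1,23}\,y&\;\in\;F_{12}(\mu-2\lambda_3)\,y
  +V_1\otimes V_2\otimes V_3[<\lambda_3],\\
Py=F_{12,3}\,y&\;\in\;F_{23}(\mu)\,y
  +V_1\otimes(V_2\otimes V_3)[<\lambda_2+\lambda_3].
\end{align*}
In the first line the shift appears because $\phi$ is evaluated at
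$\mu-2\lambda_2-2\lambda_3$. In the second, the remaining terms raise the weight
in $V_1$ and preserve the total weight, so they lower the weight in
$V_2\otimes V_3$.

The vector $F_{12}(\mu-2\lambda_3)y$ still has weight $\lambda_3$ in $V_3$, and
$F_{23}(\mu)y$ still has weight $\lambda_2+\lambda_3$ in $V_2\otimes V_3$. Apply
$P$ to the first line and $Q$ to the second. Proposition~\ref{finite} gives
\[
F_{12,3}\,F_{12}(\mu-2\lambda_3)\,y\;=\;PQy\;=\;QPy\;=\;
F_{1,23}\,F_{23}(\mu)\,y.\qedhere
\]
\end{proof}

It remains to twist the $R$-matrix. This step is standard \cite{BBB,ABRR}, and
we include it for completeness.

\begin{proposition}\label{Rdyn}
The element $R(\mu)=F_{21}(\mu)^{-1}R_{12}F_{12}(\mu)$ satisfies (\ref{GNF}) and
\begin{equation}\label{RBR}
R_{12}(\mu)\,B_2\,R_{21}(\mu)=B_2K^2 .
\end{equation}
For sufficiently dominant $\mu$,
\[
R(\mu)=\Bigl(\prod_{k=+\infty}^{0}B_1^k\,\hR_{21}B_1^{-k}\Bigr)\,R_{12}\,
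\Bigl(\prod_{k=0}^{+\infty}B_2^k\,\hR_{12}^{-1}B_2^{-k}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\Phi_{123}$ be the common value of the two sides of (\ref{cocycle}); it is
invertible. Using $R\Delta=\Delta^{\rm op}R$ on the left side and on the right
side respectively, we get
\[
R_{ij}\Phi_{ijk}=\Phi_{jik}\,R_{ij}(\mu-2h^{(k)}),\qquad
R_{jk}\Phi_{ijk}=\Phi_{ikj}\,R_{jk}(\mu).
\]
Consequently
\begin{align*}
R_{12}R_{13}R_{23}\,\Phi_{123}
 &=\Phi_{321}\,R_{12}(\mu)R_{13}(\mu-2h^{(2)})R_{23}(\mu),\\
R_{23}R_{13}R_{12}\,\Phi_{123}
 &=\Phi_{321}\,R_{23}(\mu-2h^{(1)})R_{13}(\mu)R_{12}(\mu-2h^{(3)}),
\end{align*}
and (\ref{GNF}) follows from the Yang--Baxter equation. Next, (\ref{linear})
reads $R_{12}F_{12}=KB_2F_{12}B_2^{-1}$, so
\[
R_{12}(\mu)B_2R_{21}(\mu)
=\bigl(F_{21}^{-1}KB_2F_{12}\bigr)\bigl(F_{12}^{-1}KB_1F_{21}B_1^{-1}\bigr)
=F_{21}^{-1}\Delta(B)F_{21}B_1^{-1}.
\]
This is $B_2K^2$, because $F_{21}$ has weight zero. The product formula comes
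from Proposition~\ref{infinite}.
\end{proof}

\noindent{\it Remark.} The variables of \cite{ABRR} are $x_j=q^{-\mu_j}$, so
that their $xq^{2\ell}$ is our $\mu-2h$. The elements $F$ and $R(\mu)$ above are
exactly theirs, but our statements correct the printed ones in three places.
\begin{enumerate}
\item Their cocycle equation is printed with the shift $xq^{\ell^{(3)}}$. The
shift used in their proof multiplies $B_2$ by $K_{23}^2$, and is therefore
$xq^{2\ell^{(3)}}$, as in (\ref{cocycle}).
\item They normalise only the Cartan part of $F$. This does not give uniqueness,
since $F\,(1+e_i\otimes1)$ also solves (\ref{linear}). The condition needed is
$F_0=1\otimes1$, which their product satisfies.
\item They print GNF with the factors on each side in the reverse order.
Exchanging the spaces $1$ and $3$ in (\ref{GNF}) shows that $R_{21}(\mu)$ solves
that form of the equation. The following example shows that $R_{12}(\mu)$ does
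not.
\end{enumerate}

\medskip
\noindent{\it Example: case of $sl(2)$}

\medskip
Let $(\alpha|\alpha)=2$, $z=q^{(\alpha|\mu)}$ and $t(z)=(q-q^{-1})/(1-z)$. Take
$V=W=\mathbb C^2$, with basis $v_\pm$ of weights $\pm\alpha/2$. Here
$\hR=1+(q-q^{-1})\,e\otimes f$ and $b(-\alpha/2)=z\,b(\alpha/2)$. By
Proposition~\ref{finite}, $F$ is $(\hR^{-1}-z)/(1-z)$ on $V\otimes v_+$ and $1$
on $V\otimes v_-$. Hence
\[
F=1-t(z)\,e\otimes f,\qquad
R(\mu)=\bigl(1+t(z)\,f\otimes e\bigr)\,K\,\bigl(1-z\,t(z)\,e\otimes f\bigr).
\]
Put $z'=q^{-2}z$. The matrix element of (\ref{GNF}) from
$v_+\otimes v_+\otimes v_-$ to $v_+\otimes v_-\otimes v_+$ is the identity
$q\,\bigl(t(z)-t(z')\bigr)=z\,t(z)t(z')$. With the factors in the reverse order
the right side would be $-z'\,t(z)t(z')$, and the equality would fail.

\section{Universal solution for contragredient Lie superalgebras}

Now let $\fG$ be one of the superalgebras treated in \cite{ABRR}: $A(m,n)$ with
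$m\ne n$, $B(m,n)$, $C(n+1)$, $D(m,n)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$. Its
simple roots are linearly independent, and its invariant form is nondegenerate
on $\fH$. The Hopf superalgebra $\fU_q(\fG)$ has the coproduct of Section~2 and
an even universal $R$-matrix satisfying (\ref{Rform}) and (\ref{qt})
\cite{KT,Ya}. Modules, tensor products and permutations of factors are now
$\mathbb Z_2$-graded. We define $K$, $B$ and $A$ by the same formulas as before.

\begin{proposition}
Propositions \ref{exist}--\ref{Rdyn} hold for these superalgebras.
\end{proposition}

\begin{proof}
Independence of the simple roots makes $\le$ a partial order and defines the
height. Together with nondegeneracy of the form, it shows that $c_\gamma$ is not
constant for $\gamma>0$, even when $(\gamma|\gamma)=0$, and that sufficiently
dominant $\mu$ exist. Positivity of the form was never used.

In (\ref{leading}) the leading terms are products of factors $1\otimes e_i$, or
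of factors $f_i\otimes1$, so they acquire no sign. The elements $R$, $K$ and $B$
are even. So are $A$, $F$ (by the recursion) and $\Pi_\nu$. Apart from
(\ref{leading}), Section~3 only multiplies these elements, applies $\Delta$ and
permutations to them, and compares weights. Since $\Delta$ and the graded
permutations are algebra homomorphisms, every line of the proofs remains valid.
\end{proof}

\section{Conclusion}

The construction rests on the diagonalisation $A=FB_2F^{-1}$. Powers of $A$ give
the infinite product, and interpolation polynomials in $A$ give the cocycle
equation. Root vectors, normal orderings and the factorisation of $\hR$ into
$q$-exponentials are not needed, which is why algebras and superalgebras can be
treated by one argument.

The methods of \cite{JKOS,ESS} also produce twists that lie outside the theorem
of \cite{ABRR}, in which $B$ is combined with a diagram automorphism or a
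Belavin--Drinfeld map. We have not considered these, and it would be interesting
to know whether they have an equally direct description by projectors.

\begin{thebibliography}{99}

\bibitem{GN} J.-L. Gervais and A. Neveu, Novel triangle relation and absence of
tachyons in Liouville string field theory, Nucl. Phys. B 238 (1984) 125--141.

\bibitem{Fe} G. Felder, Conformal field theory and integrable systems associated
to elliptic curves, Proc. ICM Z\"urich 1994, Birkh\"auser (1995) 1247--1255.

\bibitem{Ba} O. Babelon, Universal exchange algebra for Bloch waves and
Liouville theory, Commun. Math. Phys. 139 (1991) 619--643.

\bibitem{BBB} O. Babelon, D. Bernard and E. Billey, A quasi-Hopf algebra
interpretation of quantum 3-$j$ and 6-$j$ symbols and difference equations,
Phys. Lett. B 375 (1996) 89--97.

\bibitem{Fr} C. Fr{\o}nsdal, Quasi-Hopf deformations of quantum groups,
Lett. Math. Phys. 40 (1997) 117--134.

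\bibitem{BR} E. Buffenoir and Ph. Roche, Harmonic analysis on the quantum
Lorentz group, Commun. Math. Phys. 207 (1999) 499--555.

\bibitem{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche, Universal
solutions of quantum dynamical Yang--Baxter equations, Lett. Math. Phys. 44
(1998) 201--214. We refer to the text of arXiv:q-alg/9712037.

\bibitem{JKOS} M. Jimbo, H. Konno, S. Odake and J. Shiraishi, Quasi-Hopf
twistors for elliptic quantum groups, Transform. Groups 4 (1999) 303--327,
arXiv:q-alg/9712029.

\bibitem{EV} P. Etingof and A. Varchenko, Exchange dynamical quantum groups,
Commun. Math. Phys. 205 (1999) 19--52.

\bibitem{ES} P. Etingof and O. Schiffmann, Lectures on the dynamical
Yang--Baxter equations, arXiv:math/9908064.

\bibitem{ESS} P. Etingof, T. Schedler and O. Schiffmann, Explicit quantization
of dynamical r-matrices for finite dimensional semisimple Lie algebras,
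J. Amer. Math. Soc. 13 (2000) 595--609, arXiv:math/9912009.

\bibitem{OS} A. Okounkov and A. Smirnov, Quantum difference equation for
Nakajima varieties, arXiv:1602.09007.

\bibitem{He} D. Hernandez, Stable maps, Q-operators and category $\mathcal O$,
arXiv:1902.02843.

\bibitem{Kh} S. M. Khoroshkin, Extremal projector and dynamical twist,
Theor. Math. Phys. 139 (2004) 582--597.

\bibitem{Dr} V. G. Drinfeld, Quantum groups, Proc. ICM Berkeley 1986,
Amer. Math. Soc. (1987) 798--820.

\bibitem{KT} S. M. Khoroshkin and V. N. Tolstoy, Universal $R$-matrix for
quantized (super)algebras, Commun. Math. Phys. 141 (1991) 599--617.

\bibitem{Ya} H. Yamane, Quantized enveloping algebras associated with simple Lie
superalgebras and their universal $R$-matrices, Publ. RIMS 30 (1994) 15--87.

\end{thebibliography}

\end{document}
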